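\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Optimal fixed points in Sacchetti's modal logics\\ and the scope of the fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prob}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\K}{\mathbf{K}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\wGL}{\mathbf{wGL}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\md}{\mathsf{md}}
\newcommand{\db}[1]{[\![#1]\!]}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of fixed points in the logics $\K + \Box(\Box^n p \to p) \to \Box p$ ($n \geq 1$).
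A modalized formula of length $\ell$ with $m$ boxed subformulas has an explicit fixed point of modal depth at most $mn$ and length $\ell^{O(mn)}$.
In the worst case the first bound is exact, and the second is optimal up to the constant in the exponent.
If subformulas may be shared, a fixed point can be computed in polynomial time.
We also characterize the normal modal logics with the fixed point property.
They are closed under finite intersections, none of them is minimal, and in some of them no algorithm finds the fixed points.
This answers three questions of Kurahashi and Okawa.
\end{abstract}

\section{Introduction}

The logic $\GL$ consists of the modal principles that Peano Arithmetic proves about its own provability predicate \cite{Sol76}.
Self-reference can be eliminated in this logic.
De Jongh and Sambin \cite{Sam76} showed that if $p$ occurs in $A(p)$ only within the scope of $\Box$, then $\GL \vdash F \leftrightarrow A(F)$ for some $F$ built from the other variables of $A$.
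Sacchetti \cite{Sac01} extended this to the weaker logics $\wGL_n = \K + \Box(\Box^n p \to p) \to \Box p$, which are the provability logics of certain $\Sigma_2$ provability predicates \cite{Kur18}.

Kurahashi and Okawa \cite{KO22} gave a syntactic procedure that computes fixed points in $\wGL_n$.
Their work is an ingredient of the recent proof of uniform Lyndon interpolation for $\wGL_n$ by Sierra Miranda and Studer \cite{SS26}.
The procedure repeatedly substitutes intermediate results into themselves, and comes with no bound on its output.
In the other direction, Papafilippou and Fern\'andez-Duque \cite{PF25} proved an exponential lower bound on the size of fixed points in $\GL$.
Kurahashi and Okawa left three questions open \cite[Section 6]{KO22}.

\begin{quotation}
{\small
\noindent (Q1) Can simpler fixed points be constructed in $\wGL_n$?

\noindent (Q2) Is some normal modal logic minimal with the fixed point property?

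\noindent (Q3) Is the fixed point property preserved by intersecting two logics?
}
\end{quotation}

We answer (Q1) with matching upper and lower bounds.
If $A(p)$ has $m$ subformulas of the form $\Box C$, we construct a fixed point of modal depth at most $mn$ (Theorem \ref{main}), and this is best possible for all $m$ and $n$ (Theorem \ref{lower}).
The same construction has optimal length up to the constant in the exponent: for inputs of length $\ell$, the worst-case length of a shortest fixed point is $2^{\Theta(n \ell \log \ell)}$.
In particular, the true order for $\GL = \wGL_1$ is superexponential.
Nevertheless, a second construction runs in polynomial time when equal subformulas are stored only once.

We then turn to arbitrary normal modal logics.
We prove that the fixed point property by itself implies a weak form of transitivity and L\"ob's rule, and that it is equivalent to L\"ob's rule together with the Beth property (Theorem \ref{char}).
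It follows that the answer to (Q3) is yes and the answer to (Q2) is no.
Finally, the theorem of Kurahashi and Okawa does not extend to all of these logics: in some of them, fixed points exist but cannot be computed (Theorem \ref{noneff}).

\section{Preliminaries}

Formulas are built from variables by $\bot$, $\to$ and $\Box$, and the other connectives are the usual abbreviations.
We write $\Var(A)$ for the set of variables of $A$ and $\md(A)$ for its modal depth.
The \emph{length} $|A|$ is the number of occurrences of variables, $\bot$, $\to$ and $\Box$ in $A$.
The \emph{dag} of $A$ is its representation by a graph with one node for each distinct subformula.
A formula of the form $\Box C$ is \emph{boxed}.
The \emph{depth of an occurrence} of a subformula is the number of occurrences of $\Box$ in whose scope it lies.
As in \cite{KO22}, we put $\db{k}A :\equiv \Box A \land \cdots \land \Box^k A$ and $\db{k}^+ A :\equiv A \land \db{k} A$.

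A \emph{logic} is a normal modal logic.
We write $\Gamma \vdash_L A$ if $A$ is derivable from $\Gamma$ and the theorems of $L$ by modus ponens and necessitation.
This relation is preserved when one substitution is applied to both $\Gamma$ and $A$.

\begin{defn}
A formula $A(p)$ is \emph{modalized} in $p$ if $p$ has no occurrence of depth $0$ in it.
A \emph{fixed point} of $A(p)$ in $L$ is a formula $F$ with $\Var(F) \subseteq \Var(A) \setminus \{p\}$ and $L \vdash F \leftrightarrow A(F)$.
A logic has the \emph{fixed point property} (FPP) if every formula modalized in $p$ has a fixed point in it.
\end{defn}

The result that we improve is the following.
Our proofs do not depend on it.

\begin{theorem}[Kurahashi and Okawa \cite{KO22}]
For each $n \geq 2$, there is an algorithm that maps each $A(p)$ modalized in $p$ to a fixed point of $A(p)$ in $\wGL_n$.
\end{theorem}

We use three known facts.
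The first two are standard, and the third is due to Sacchetti \cite{Sac01} (see also \cite[Section 3]{KO22}).

\begin{fact}\label{facts}
\begin{enumerate}
\item $\Gamma, B \vdash_L C$ if and only if $\Gamma \vdash_L \db{k}^+ B \to C$ for some $k$.
\item If $A(p)$ is modalized in $p$ and $d \geq \max(1, \md(A))$, then
\[
\K \vdash \db{d}(B \leftrightarrow C) \to (A(B) \leftrightarrow A(C)).
\]
\item $\wGL_n \vdash \Box A \to \Box^{n+1} A$.
\end{enumerate}
\end{fact}

\section{Basic properties}\label{basic}

We say that $L$ has the \emph{L\"ob property} if $\Box p \to p \vdash_L p$.
Each $\wGL_n$ has this property, since from $\Box p \to p$ we derive $\Box^n p \to p$, then $\Box(\Box^n p \to p)$, then $\Box p$, and then $p$.

The next lemma collects familiar arguments in a form that needs no transitivity.
Visser \cite{Vis21} observed that L\"ob's rule suffices for the uniqueness of fixed points, and clause 3 goes back to Smory\'nski \cite{Smo78}.

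\begin{lem}\label{lob}
Let $L$ have the L\"ob property, and let $A(p)$ be modalized in $p$.
\begin{enumerate}
\item If $k \geq 1$ and $\Gamma \vdash_L \db{k} B \to B$, then $\Gamma \vdash_L B$.
\item $B \leftrightarrow A(B),\ C \leftrightarrow A(C) \vdash_L B \leftrightarrow C$.
\item If $\Var(F) \subseteq \Var(A) \setminus \{p\}$ and $p \leftrightarrow A(p) \vdash_L p \leftrightarrow F$, then $F$ is a fixed point of $A(p)$ in $L$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Let $D :\equiv \db{k-1}^+ B$.
Since $\Box D$ is equivalent to $\db{k}B$, we have $\Gamma \vdash_L \Box D \to D$, and so $\Gamma \vdash_L D$.

2. Let $d = \max(1, \md(A))$.
By Fact \ref{facts}.2, the hypotheses yield $\db{d}(B \leftrightarrow C) \to (B \leftrightarrow C)$.
Now apply clause 1.

3. Take $k$ with $L \vdash \db{k}^+(p \leftrightarrow A(p)) \to (p \leftrightarrow F)$, and substitute $A(F)$ for $p$.
With Fact \ref{facts}.2, this gives
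\begin{align*}
L \vdash \db{k+d}(F \leftrightarrow A(F)) & \to \db{k}^+(A(F) \leftrightarrow A(A(F))) \\
& \to (A(F) \leftrightarrow F).
\end{align*}
Clause 1 completes the proof.
\end{proof}

We fix some notation attached to a formula $A(p)$ modalized in $p$.
Let $X_i \equiv \Box C_i$ ($1 \leq i \leq m$) be the distinct boxed subformulas of $A$, and let $p_1, \ldots, p_m$ be new variables.
Replace each depth $0$ occurrence of each $X_j$ in $A$ by $p_j$, and call the result $A^\circ(\vec p\,)$.
Make the same replacement in $C_i$, then substitute $A^\circ(\vec p\,)$ for $p$, and call the result $E_i(\vec p\,)$.
The formulas $A^\circ$ and $E_i$ contain neither $\Box$ nor $p$, and
\begin{equation}\label{skel}
A \equiv A^\circ(\vec X), \qquad p \leftrightarrow A(p) \vdash_{\K} C_i \leftrightarrow E_i(\vec X).
\end{equation}

Fix $n \geq 1$ and let $I = \{1, \ldots, m\} \times \{0, \ldots, n-1\}$.
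For $S \subseteq I$, put
\[
Y_S :\equiv \bigwedge_{(i,t) \in S} \Box^t X_i, \qquad S^- = \{(i, (t-1) \bmod n) : (i,t) \in S\},
\]
and $S * i = (S \cup \{(i,0)\})^-$.
Then $|S^-| = |S|$, and $|S * i| = |S| + 1$ if $(i,0) \notin S$.

\begin{lem}\label{step}
For all $S \subseteq I$ and $1 \leq i \leq m$, the logic $\wGL_n$ proves:
\begin{enumerate}
\item $Y_S \to \Box Y_{S^-}$;
\item $Y_S \land \Box(Y_{S * i} \to C_i) \to X_i$.
\end{enumerate}
\end{lem}
\begin{proof}
1. For $t > 0$ we have $\Box^t X_j \equiv \Box \Box^{t-1} X_j$.
For $t = 0$, Fact \ref{facts}.3 gives $X_j \to \Box \Box^{n-1} X_j$.

2. The formula $Y_{S * i}$ is equivalent to $Y_{S^-} \land \Box^n C_i$.
By clause 1, the antecedent therefore implies $\Box(\Box^n C_i \to C_i)$, which implies $\Box C_i$.
\end{proof}

\section{Two constructions of fixed points in $\wGL_n$}

This section proves our upper bounds.

\begin{theorem}\label{main}
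Let $n \geq 1$.
Let $A(p)$ be modalized in $p$, of length $\ell$, with $m \geq 1$ distinct boxed subformulas.
\begin{enumerate}
\item A fixed point of $A(p)$ in $\wGL_n$ of modal depth at most $mn$ and length at most $3\ell^{2mn+1}$ is effectively constructible.
\item The dag of a fixed point of $A(p)$ in $\wGL_n$ of modal depth at most $2mn$, with $O(m^2n^2\ell)$ nodes, is constructible in time polynomial in $n$ and $\ell$.
\end{enumerate}
\end{theorem}

If $m = 0$, then $A$ is its own fixed point.
Throughout this section, $\Vdash B$ abbreviates $p \leftrightarrow A(p) \vdash_{\wGL_n} B$.

The first construction unfolds $A$ by substituting $A$ for $p$ again and again.
It replaces a copy of $X_i$ by $\top$ as soon as that copy lies inside another copy of $X_i$ whose depth is the same modulo $n$.
For $n = 1$ this is a form of Sambin's algorithm, and the depth bound is then classical (see \cite[Chapter 8]{Boo93}).
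The idea of putting $\top$ at depths divisible by $n$ comes from the $0$-instances of \cite{KO22}.

\begin{defn}
For $S \subseteq I$, define $\vec G^S = (G_1^S, \ldots, G_m^S)$ by recursion on $mn - |S|$:
\[
G_i^S :\equiv \begin{cases} \top & \text{if } (i,0) \in S, \\ \Box E_i(\vec G^{S * i}) & \text{otherwise.} \end{cases}
\]
\end{defn}

\begin{lem}\label{first}
$\Vdash Y_S \to (G_i^S \leftrightarrow X_i)$ for all $S$ and $i$.
\end{lem}
\begin{proof}
We use induction on $mn - |S|$.
If $(i,0) \in S$, then $X_i$ is a conjunct of $Y_S$ and $G_i^S \equiv \top$.
Otherwise $G_i^S \equiv \Box D$, where $D :\equiv E_i(\vec G^{S * i})$.
Since $E_i$ contains no $\Box$, the induction hypothesis and (\ref{skel}) give
\begin{equation}\label{ih}
\Vdash Y_{S * i} \to (D \leftrightarrow C_i).
\end{equation}
Hence $\Vdash \Box D \to \Box(Y_{S * i} \to C_i)$, and so $\Vdash Y_S \land \Box D \to X_i$ by Lemma \ref{step}.2.
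Conversely, Lemma \ref{step}.1 for $S \cup \{(i,0)\}$ gives $\Vdash Y_S \land X_i \to \Box(Y_{S * i} \land C_i)$.
By (\ref{ih}), $\Vdash Y_S \land X_i \to \Box D$.
\end{proof}

The second construction replaces the set $S$ by two counters.
An occurrence is \emph{positive} if it lies in the antecedent of an even number of implications, and \emph{negative} otherwise.
Let $E_i(\vec U; \vec V)$ be obtained from $E_i$ by putting $U_j$ for the positive and $V_j$ for the negative occurrences of $p_j$.
It is monotone in $\vec U$ and antitone in $\vec V$.

\begin{defn}
For $a, b \in \omega$, define $\vec P^{a,b}$ by recursion on $a + b$:
\[
P_i^{0,b} :\equiv \top, \qquad P_i^{a+1,b} :\equiv \Box E_i(\vec P^{a,b}; \vec P^{b,a}).
\]
\end{defn}

Let $N_k$ be the disjunction of all $Y_S$ with $|S| \geq mn - k$.
These formulas appear only in the correctness proof.
The logic $\wGL_n$ proves $N_{mn}$ and $N_0 \to X_i$.
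It also proves
\begin{equation}\label{rank}
N_k \to \Box N_k \qquad \text{and} \qquad N_{k+1} \land \Box(N_k \to C_i) \to X_i.
\end{equation}
The first formula follows from Lemma \ref{step}.1.
For the second, consider a disjunct $Y_S$ of $N_{k+1}$.
Either $(i,0) \in S$ and $Y_S$ implies $X_i$, or $Y_{S * i}$ is a disjunct of $N_k$ and Lemma \ref{step}.2 applies.

\begin{lem}\label{second}
$\Vdash N_b \to (X_i \to P_i^{a,b})$ and $\Vdash N_a \to (P_i^{a,b} \to X_i)$ for all $a$, $b$ and $i$.
\end{lem}
\begin{proof}
We use induction on the sum of the two superscripts.
Both claims are clear for $P_i^{0,b}$.
Consider $P_i^{a+1,b} \equiv \Box D$, where $D :\equiv E_i(\vec P^{a,b}; \vec P^{b,a})$.
By the induction hypothesis for $(a,b)$ and $(b,a)$, for every $j$,
\begin{align*}
& \Vdash N_b \to (X_j \to P_j^{a,b}) \land (P_j^{b,a} \to X_j), \\
& \Vdash N_a \to (P_j^{a,b} \to X_j) \land (X_j \to P_j^{b,a}).
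\end{align*}
Monotonicity and (\ref{skel}) give $\Vdash N_b \to (C_i \to D)$ and $\Vdash D \to (N_a \to C_i)$.
By necessitation and (\ref{rank}), we obtain $\Vdash N_b \to (X_i \to \Box D)$ and $\Vdash N_{a+1} \to (\Box D \to X_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $F_1 :\equiv A^\circ(\vec G^{\emptyset})$ and $F_2 :\equiv A^\circ(\vec P^{mn,mn})$.
Lemmas \ref{first} and \ref{second}, with (\ref{skel}), give $\Vdash p \leftrightarrow F_1$ and $\Vdash p \leftrightarrow F_2$.
By Lemma \ref{lob}.3, both formulas are fixed points of $A(p)$.

1. We have $|A^\circ| \leq \ell$ and $|E_i| \leq \ell(\ell - 1)$.
By induction, $\md(G_i^S) \leq mn - |S|$ and $|G_i^S| \leq 3\ell^{2(mn - |S|)}$.
The bounds for $F_1$ follow.

2. By induction, $\md(P_i^{a,b}) \leq a + b$.
Each subformula of some $E_i$ comes from a subformula of $A$, either directly or through $A^\circ$.
So $E_1, \ldots, E_m$ have at most $2\ell$ distinct subformulas together, and each may occur with either polarity.
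Thus $\vec P^{a+1,b}$ is obtained from $\vec P^{a,b}$ and $\vec P^{b,a}$ by adding $O(\ell)$ nodes.
Only superscripts up to $mn$ are needed, so the dag has $O(m^2n^2\ell)$ nodes and is built in polynomial time.
\end{proof}

\begin{ex}
Let $n = 2$ and $A(p) \equiv \Box(p \to \Box \neg p)$.
With $X_1 \equiv A$ and $X_2 \equiv \Box \neg p$, we have $A^\circ \equiv p_1$, $E_1 \equiv p_1 \to p_2$ and $E_2 \equiv \neg p_1$.
The first construction gives $\Box(\Box(\top \to \Box \neg \top) \to \Box \neg \top)$, which is equivalent to $\Box(\Box^2 \bot \to \Box \bot)$.
\end{ex}

\section{Lower bounds}

Consider the formula
\[
A_m(p) :\equiv s \land \bigwedge_{j=1}^m \bigl(q_j \to \Box(r_j \to p)\bigr).
\]
It has $m$ boxed subformulas and length $O(m)$.

\begin{theorem}\label{lower}
Let $m, n \geq 1$, and let $F$ be a fixed point of $A_m(p)$ in $\wGL_n$.
\begin{enumerate}
\item $\md(F) \geq mn$.
\item $F$ contains at least $(m/24)^{\lfloor mn/4 \rfloor}$ occurrences of $\Box$.
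\end{enumerate}
\end{theorem}

Together with Theorem \ref{main}.1, this gives the following.

\begin{cor}
Among modalized formulas with $m$ boxed subformulas, the worst-case modal depth of a shallowest fixed point in $\wGL_n$ is exactly $mn$.
Among modalized formulas of length at most $\ell$, the worst-case length of a shortest fixed point is $2^{\Theta(n\ell\log\ell)}$ for large $\ell$, uniformly in $n$.
\end{cor}

Fix $m$, $n$ and $F$ as in Theorem \ref{lower}.
In this section all congruences are modulo $n$.

\begin{defn}
A \emph{tower} is a finite Kripke model whose points are divided into levels $W_0, W_1, \ldots$ as follows.
Each point of $W_h$ has a set of \emph{children} contained in $W_{h-1}$, which is empty if $h = 0$.
Its successors are its children and all points of the levels $W_g$ with $g < h - 1$ and $g \equiv h - 1$.
\end{defn}

The accessibility relation of a tower satisfies $R^{n+1} \subseteq R$.
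If $\Box C$ is false at $w$, then $\Box^n C \land \neg C$ is true at any successor of $w$ that has least level among those falsifying $C$.
Hence all theorems of $\wGL_n$ are true throughout every tower.

Call a point \emph{bad} if $F$ is false at it.
Since $F \leftrightarrow A_m(F)$ holds everywhere, $w$ is bad if and only if either $s$ is false at $w$ or, for some $j$, $q_j$ is true at $w$ and $w$ has a bad successor satisfying $r_j$.

\begin{proof}[Proof of Theorem \ref{lower}.1]
Let $W_h = \{a_h, b_h\}$ for $0 \leq h \leq mn$.
The only child of $a_{h+1}$ is $a_h$, and the only child of $b_{h+1}$ is $b_h$.
Make $s$ true everywhere except at $b_0$.
For $h < mn$ and $j = \lfloor h/n \rfloor + 1$, make $r_j$ true on $W_h$ and $q_j$ true on $W_{h+1}$.
Variables are false in all other cases.

For this $j$, the only successor satisfying $r_j$ of a point of $W_{h+1}$ is its child.
So every $b_h$ is bad and no $a_h$ is bad.
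For $h \geq 1$, the points $a_h$ and $b_h$ satisfy the same variables and have the same successors apart from their children.
By induction on $h$, they agree on all formulas of modal depth less than $h$.
Since $F$ separates $a_{mn}$ from $b_{mn}$, we get $\md(F) \geq mn$.
\end{proof}

For the second clause, we grow a random tower two levels at a time.
Each step will force a factor of order $m$, by the method of counting subfunctions due to Nechiporuk \cite{Nec66}.
If $m \leq 24$, the second clause follows from the first, so assume $m > 24$.

\begin{defn}
A \emph{position of height $h$} consists of a tower $W_0, \ldots, W_h$, a point $z \in W_h$ and numbers $c_0, \ldots, c_h \in \{1, \ldots, m\}$ such that:
\begin{enumerate}
\item $c_g \neq c_{g'}$ whenever $g \neq g'$ and $g \equiv g'$;
\item at a bad point of $W_g$, the variable $r_j$ is true exactly for $j = c_g$;
\item $z$ is the only bad point of $W_h$.
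\end{enumerate}
A formula $\Box D$ is \emph{critical} for the position if $D$ is false at $z$ and true at all other points of the levels $W_g$ with $g \equiv h$.
\end{defn}

Suppose we add two points on level $h+1$ that satisfy the same variables and have the sets of children $W_h \setminus \{z\}$ and $W_h$.
We call them \emph{twins}.
A boxed formula separates the twins exactly when it is critical.
Hence any formula that separates them has a critical boxed occurrence of depth $0$.
If $s$ and $q_{c_h}$ are true at the twins and the other $q_j$ are false, then the second twin is bad and the first is not.

Now take a position of height $h$ with $h + 2 \leq mn/2$.
Let $c$ be the least element of $\{1, \ldots, m\}$ different from all $c_g$ with $g \leq h$ and $g \equiv h+2$.
There are at most $m/2$ such $g$, so $c$ exists.
Put
\[
J = \{1, \ldots, m\} \setminus \bigl(\{c\} \cup \{c_g : g \leq h,\ g \equiv h+1\}\bigr).
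\]
Since $\lfloor (h+1)/n \rfloor \leq (m-1)/2$, we have $|J| \geq (m-1)/2 \geq m/3$.
Add two levels to the tower.
\begin{itemize}
\item Level $h+1$ consists of twins $v_j^0, v_j^1$ for each $j \in J$, at which exactly $s$, $q_{c_h}$ and $r_j$ are true.
Thus $v_j^1$ is bad and $v_j^0$ is not.
\item Level $h+2$ consists of points $u_{j,Q}$ for $j \in J \cup \{0\}$ and $Q \subseteq J$, at which exactly $s$, $r_c$ and the $q_i$ with $i \in Q$ are true.
The children of $u_{j,Q}$ are all the points $v_i^0$ and, if $j \neq 0$, the point $v_j^1$.
By the choice of $J$, the point $u_{j,Q}$ is bad if and only if $j \in Q$.
\end{itemize}
For a pair $(j,Q)$ with $j \in Q \subseteq J$, keep only the following new points:
\[
v_i^0 \ (i \in J), \qquad v_j^1, \qquad u_{0,Q'} \ (Q' \subseteq J), \qquad u_{j,Q'} \ (Q' \subseteq J \setminus \{j\}), \qquad u_{j,Q}.
\]
Together with the old points they form a generated submodel, so no truth value changes.
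With $c_{h+1} = j$, $c_{h+2} = c$ and distinguished point $u_{j,Q}$, this is a position of height $h+2$.
We call it the \emph{extension by $(j,Q)$}.

\begin{lem}\label{count}
Suppose that $D$ has $t$ boxed occurrences of depth $1$ that are critical for the given position.
If $(j,Q)$ is chosen uniformly among the pairs with $j \in Q \subseteq J$, then $\Box D$ is critical for the extension by $(j,Q)$ with probability at most $24t/m$.
\end{lem}
\begin{proof}
We evaluate formulas in the tower containing all the new points.
At $u_{j,Q}$, the value of a variable depends only on $Q$, and the value of a boxed formula depends only on $j$.
Call a boxed occurrence $\Box D'$ of depth $0$ in $D$ \emph{active} if its value is not the same for all $j \in J \cup \{0\}$.
In that case, for some $j \in J$, the formula $D'$ is true at $v_j^0$ and false at $v_j^1$.
So $D'$ has a critical boxed occurrence of depth $0$.
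The number $t'$ of active occurrences is therefore at most $t$.

If $t' = 0$, then $D$ has the same value at $u_{0,Q}$ and $u_{j,Q}$, so $\Box D$ is critical for no extension.
Assume $t' \geq 1$.
View $D$ as a Boolean formula whose leaves are variables, $\bot$ and the boxed occurrences of depth $0$.
The paths from the active leaves to the root form a tree with $t'-1$ branching nodes, which cut it into $2t'-1$ segments.
Fixing $Q$ fixes all other leaves, and each segment then computes one of the four unary Boolean functions.
Hence the set
\[
T(Q) = \{j \in J : D \text{ is false at } u_{j,Q}\}
\]
takes at most $4^{2t'-1} \leq 2^{4t}$ values as $Q$ varies.

Let $U$ be the set of $j \in J$ such that $D$ is true at $u_{j,Q'}$ for every $Q' \subseteq J \setminus \{j\}$.
Put $T'(Q) = T(Q) \cap U$.
Then $T'(Q) \subseteq Q$, and if $\Box D$ is critical for the extension by $(j,Q)$, then $j \in T'(Q)$.
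For a uniformly random $Q \subseteq J$, summing over the possible values $T$ of $T'(Q)$ gives
\[
\mathbb{E}\, 2^{|T'(Q)|} \leq \sum_T 2^{|T|} \Pr[T \subseteq Q] = \sum_T 1 \leq 2^{4t}.
\]
By Jensen's inequality, $\mathbb{E}\,|T'(Q)| \leq 4t$.
So $\Box D$ is critical for at most $4t \cdot 2^{|J|}$ of the $|J| \cdot 2^{|J|-1}$ pairs.
The probability is at most $8t/|J| \leq 24t/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}.2]
Let $N = \lfloor mn/4 \rfloor$.
Start with the position of height $0$ consisting of one point at which only $r_1$ is true, and take $N$ successive random extensions.
For $0 \leq k \leq N$, let $e_k$ be the expected number of boxed occurrences of depth $2(N-k)$ in $F$ that are critical for the position of height $2k$.

Since $F$ separates suitable twins over the last position, $e_N \geq 1$.
For $k < N$, condition on the position of height $2k$, apply Lemma \ref{count} to each occurrence $\Box D$ of depth $2(N-k-1)$ in $F$, and sum.
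The occurrences of depth $1$ in these formulas $D$ are distinct occurrences of depth $2(N-k)$ in $F$.
Thus $e_{k+1} \leq (24/m)\, e_k$, and so $e_0 \geq (m/24)^N$.
\end{proof}

\section{Logics with the fixed point property}

A logic $L$ has the \emph{Beth property} if the following holds for every $B(p)$ and every variable $q$ not in $B$ and distinct from $p$.
Whenever $B(p), B(q) \vdash_L p \leftrightarrow q$, there is $F$ with $\Var(F) \subseteq \Var(B) \setminus \{p\}$ and $B(p) \vdash_L p \leftrightarrow F$.

\begin{theorem}\label{char}
A normal modal logic has the FPP if and only if it has both the L\"ob property and the Beth property.
\end{theorem}

For $\GL$ and its extensions, the passage from the Beth property to fixed points is due to Smory\'nski \cite{Smo78}, and the converse to Maksimova \cite{Mak89}; see also \cite{AHJ01}.
We adapt their arguments.
The new step is the next proposition, which assumes nothing about $L$ except the FPP.
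Visser \cite{Vis21} showed that the fixed point of $\Box(r \land p)$ behaves like the box of $\GL$ when L\"ob's rule is given.
We replace that assumption by a second diagonalization.

\begin{prop}\label{trans}
If $L$ has the FPP, then there is $d \geq 1$ such that $L \vdash \db{d} r \to \Box^k r$ for all $k \geq 1$, and $L \vdash \db{d}(\db{d} r \to r) \to \db{d} r$.
Moreover, $L$ has the L\"ob property.
\end{prop}
\begin{proof}
Take a fixed point $H(q,r)$ of $\Box(r \land (q \to p))$ with respect to $p$.
Then take a fixed point $G$ of $\Box(q \to H(q,\top))$ with respect to $q$.
Both $G$ and $H(G,\top)$ are equivalent in $L$ to $\Box(G \to H(G,\top))$.
Hence $L \vdash G \to H(G,\top)$.
By necessitation, $L$ proves $G$ and $H(G,\top)$, and therefore also $H(\top,\top)$.

Put $M(r) :\equiv H(\top, r)$.
Then $L \vdash M(\top)$ and $L \vdash M(r) \leftrightarrow \Box(r \land M(r))$.
The latter gives $L \vdash M(r) \to \Box^k r$ for all $k \geq 1$.
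Let $d$ be the modal depth of $\Box(r \land M(r))$.
This formula is modalized in $r$, so Fact \ref{facts}.2 gives $L \vdash \db{d} r \to (M(r) \leftrightarrow M(\top))$.
Thus $L \vdash \db{d} r \to \Box^k r$ for all $k \geq 1$.

It follows that $\db{d}$ is a normal modality with $L \vdash \db{d} r \to \db{d}\db{d} r$, and L\"ob's argument applies.
Take $Z$ with $L \vdash Z \leftrightarrow \db{d}(Z \to r)$.
Then $L \vdash Z \to \db{d} Z$, and so $L \vdash Z \to \db{d} r$.
Hence $L$ proves $(\db{d} r \to r) \to (Z \to r)$, and
\[
L \vdash \db{d}(\db{d} r \to r) \to Z, \qquad L \vdash \db{d}(\db{d} r \to r) \to \db{d} r.
\]
Finally, from $\Box r \to r$ we derive $\db{d} r \to r$, then $\db{d}(\db{d} r \to r)$, then $\db{d} r$, and then $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Suppose that $L$ has the L\"ob and Beth properties, and that $A(p)$ is modalized in $p$.
By Lemma \ref{lob}.2, the Beth property applies to $p \leftrightarrow A(p)$.
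The resulting formula is a fixed point by Lemma \ref{lob}.3.

Conversely, let $L$ have the FPP.
It has the L\"ob property by Proposition \ref{trans}.
Suppose $B(p), B(q) \vdash_L p \leftrightarrow q$.
Let $A(p)$ and $A'(p)$ be obtained from $B(p)$ by replacing the depth $0$ occurrences of $p$ by $\top$ and by $\bot$, respectively.
Then
\begin{equation}\label{split}
\K \vdash B(p) \leftrightarrow (p \land A(p)) \lor (\neg p \land A'(p)).
\end{equation}
Put $Y :\equiv p \leftrightarrow A(p)$ and $e = \max(1, \md(B))$.
Substitute $A(p)$ for $p$ in (\ref{split}) and use Fact \ref{facts}.2.
This gives $\K \vdash \db{e} Y \to (B(A(p)) \leftrightarrow A(p) \lor A'(p))$.
Since $B(p)$ implies $A(p) \lor A'(p)$,
\begin{equation}\label{beth}
B(p) \vdash_L \db{e} Y \to B(A(p)).
\end{equation}
Substituting $A(p)$ for $q$ in the supposition, we get $B(p) \vdash_L \db{k}^+ B(A(p)) \to Y$ for some $k$.
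By (\ref{beth}) and necessitation, $B(p) \vdash_L \db{k+e} Y \to Y$.
So $B(p) \vdash_L p \leftrightarrow A(p)$ by Lemma \ref{lob}.1.
If $F$ is a fixed point of $A(p)$, then $B(p) \vdash_L p \leftrightarrow F$ by Lemma \ref{lob}.2.
\end{proof}

We can now answer (Q3) and (Q2).

\begin{cor}\label{inter}
If $L_0$ and $L_1$ have the FPP, then so does $L_0 \cap L_1$.
If fixed points are effectively constructible in both logics, then they are effectively constructible in $L_0 \cap L_1$.
\end{cor}
\begin{proof}
Let $F_i$ be a fixed point of $A(p)$ in $L_i$, and take $d$ for $L_1$ as in Proposition \ref{trans}.
Put
\[
U :\equiv \db{d}^+(F_0 \leftrightarrow A(F_0)), \qquad F :\equiv (U \land F_0) \lor (\neg U \land F_1).
\]
Since $L_0 \vdash U$, we have $L_0 \vdash F \leftrightarrow F_0$.
By Lemma \ref{lob}.2, $F_0 \leftrightarrow A(F_0) \vdash_{L_1} F_0 \leftrightarrow F_1$.
By Fact \ref{facts}.1 and the choice of $d$, it follows that $L_1 \vdash U \to (F_0 \leftrightarrow F_1)$, and so $L_1 \vdash F \leftrightarrow F_1$.
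Thus $F$ is a fixed point in both logics.
The number $d$ does not depend on $A$, which gives the second claim.
\end{proof}

\begin{cor}
No normal modal logic is minimal with the FPP.
\end{cor}
\begin{proof}
Let $L$ have the FPP, and take $d$ with $L \vdash \db{d} r \to \Box^{d+1} r$.
A path with $d+1$ edges is a tower for $n = d+1$, and it refutes this formula when $r$ is false only at its last point.
So $L \cap \wGL_{d+1}$ is properly contained in $L$.
It has the FPP by Theorem \ref{main} and Corollary \ref{inter}.
\end{proof}

In a recursively enumerable logic with the FPP, fixed points can be found by searching through proofs.
We show that for arbitrary logics there need be no algorithm, and no bound of any prescribed growth rate.
For odd $k \geq 3$, let
\[
Z_k(p) :\equiv \bigwedge_{i<k} \bigl(q_i \to \Box(q_{(i-1) \bmod k} \to \neg p)\bigr).
\]

\begin{theorem}\label{noneff}
For every $f : \omega \to \omega$, there is a logic $L$ with the FPP such that, for each odd $k \geq 3$, every fixed point of $Z_k(p)$ in $L$ has modal depth greater than $f(k)$.
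Consequently, there is a logic with the FPP in which fixed points are not effectively constructible.
\end{theorem}
\begin{proof}
For odd $k \geq 3$, let $\mathcal{F}_k$ be the frame on $\{0, \ldots, (f(k)+1)k\}$ with
\[
x \mathrel{R} y \iff y = x - 1 \ \text{ or } \ \bigl(y < x \text{ and } \rho(y) \leq \rho(x) - 2\bigr),
\]
where $\rho(x) = x \bmod k$.
Let $L$ be the set of formulas valid in all $\mathcal{F}_k$.

\medskip\noindent\emph{The lower bound.}
In $\mathcal{F}_k$, make $q_i$ true at $x$ exactly when $\rho(x) = i$.
For $x > 0$, the only successor of $x$ with the same residue as $x-1$ is $x-1$ itself.
So a fixed point of $Z_k$ is true exactly at the even points.

We show by induction on $d$ that points $x, x' \geq dk$ with $\rho(x) = \rho(x')$ agree on all formulas in the $q_i$ of modal depth at most $d$.
The case $d = 0$ is clear.
Let $x, x' \geq (d+1)k$ and $x \mathrel{R} y$.
If $y = x-1$, put $y' = x'-1$.
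Otherwise, put $y' = y$ if $y < dk$, and $y' = dk + \rho(y)$ if $y \geq dk$.
In each case $x' \mathrel{R} y'$, and $y, y'$ agree up to depth $d$.
By symmetry this completes the induction.
The points $f(k)k$ and $(f(k)+1)k$ have different parities, so the lower bound follows.

\medskip\noindent\emph{The FPP.}
Let $A(p)$ be modalized in $p$, with the notation of Section \ref{basic} and $m \geq 1$.
Put $V = \Var(A) \setminus \{p\}$.
By recursion on $x$, each valuation of $V$ on some $\mathcal{F}_k$ extends to a model in which $p \leftrightarrow A(p)$ is true everywhere.
Call these models \emph{solutions}.
For points of two solutions, write $x \sim_d x'$ if they agree on all formulas over $V$ of modal depth at most $d$.

It suffices to find $d$ such that $x \sim_d x'$ implies that $x$ and $x'$ agree on all $X_i$, and hence on $p$.
Indeed, $\sim_d$ has finitely many classes, each definable over $V$.
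So $p$ is then equivalent in all solutions to a single formula over $V$, and that formula is a fixed point in $L$.

Let $M = 2m+1$.
In the frames with $k > M$, the value $\mu(x) = \min(\rho(x), M)$ is determined by variable-free formulas of modal depth at most some $e$ that depends only on $M$.
To see this, note that $H_j :\equiv \Box^{j+1}\bot \land \neg\Box^j\bot$ is true only at the point $j$.
For $2 \leq t \leq M$, we have $\rho(x) \geq t$ exactly when $x$ satisfies $\Diamond H_{t-2} \land \neg H_{t-1}$.
Also, $\rho(x) = 1$ exactly when $\rho(x) < 2$ and $x$ has a successor $y$ with $\rho(y) < 2$.

Take $N$ larger than $(2m+1)(4m^2+2)$ and larger than the size of every $\mathcal{F}_k$ with $k \leq M$.
Put $d = N + e$.
Suppose that $x_0 \sim_d x_0'$ and that these points differ on some $X_i$.
We construct paths $x_0, \ldots, x_N$ and $x_0', \ldots, x_N'$ such that, for each $a$, $x_a \sim_{d-a} x_a'$ and these points differ on some $X_i$.

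Suppose that $X_i$ is false at $x_a$ and true at $x_a'$.
Let $x_{a+1}$ be the \emph{least} successor of $x_a$ at which $C_i$ is false.
Choose a successor $x'_{a+1}$ of $x'_a$ with $x_{a+1} \sim_{d-a-1} x'_{a+1}$.
The new points differ on $C_i$, so by (\ref{skel}) they differ on some $X_j$.
Give step $a$ the label $(i, \text{left})$.
In the opposite case, proceed symmetrically and use the label $(i, \text{right})$.
There are $2m$ labels, and the choice of least successors ensures:
\begin{equation}\label{chord}
\text{if } a < b,\ x_a \mathrel{R} x_{b+1} \text{ and } x'_a \mathrel{R} x'_{b+1}, \text{ then steps } a \text{ and } b \text{ have different labels.}
\end{equation}

Since the paths have $N$ steps, both frames have $k > M$.
Hence $\mu(x_a) = \mu(x'_a)$ for all $a$.
Call step $a$ a \emph{return} if this value is $0$.
A return takes $\mu$ to $M$, and every other step decreases $\rho$ on both paths.
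By (\ref{chord}), a run of consecutive steps with no return has length at most $2m$.

Between two consecutive returns, $\mu$ therefore falls from $2m+1$ to $0$ in at most $2m$ steps.
So one of these steps is a \emph{jump}, meaning that it lowers $\mu$ by at least $2$, to some value $t < 2m$.
Two jumps to the same $t$ satisfy the hypothesis of (\ref{chord}).
Thus there are at most $4m^2$ jumps, and at most $4m^2+1$ returns.
It follows that $N \leq (2m+1)(4m^2+2)$, a contradiction.

\medskip
For the last assertion, choose $f(2i+3)$ larger than the modal depth of the output of the $i$-th algorithm on $Z_{2i+3}$, whenever that output is a formula.
\end{proof}

\section{Future work}

Our optimality results concern the worst case, and particular formulas can have simpler fixed points.
For example, the first construction iterates $\Box^2 \neg p$ three times in $\wGL_3$, although two iterations suffice \cite[Section 5]{KO22}.
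We have also not determined the constant in the exponent of the length, or whether the two clauses of Theorem \ref{main} can be combined.

\begin{prob}
Does every modalized formula with $m$ boxed subformulas have a fixed point in $\wGL_n$ of modal depth at most $mn$ whose dag has polynomial size?
\end{prob}

Theorem \ref{char} characterizes the FPP but does not give a way to test it.

\begin{prob}
Is it decidable, given a formula $B$, whether $\K + B$ has the FPP?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AHJ01}
Carlos Areces, Eva Hoogland, and Dick de Jongh.
\newblock Interpolation, definability and fixed points in interpretability logics.
\newblock In {\em Advances in Modal Logic}, volume 2. CSLI Publications, 2001.

\bibitem{Boo93}
George Boolos.
\newblock {\em The logic of provability}.
\newblock Cambridge University Press, 1993.

\bibitem{Kur18}
Taishi Kurahashi.
\newblock Arithmetical soundness and completeness for $\Sigma_2$ numerations.
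\newblock {\em Studia Logica}, 106(6):1181--1196, 2018.

\bibitem{KO22}
Taishi Kurahashi and Yuya Okawa.
\newblock Effectively constructible fixed points in Sacchetti's modal logics of provability.
\newblock {\em Notre Dame Journal of Formal Logic}, 63(1):35--49, 2022.
\newblock Section numbers refer to arXiv:1811.12827.

\bibitem{Mak89}
Larisa Maksimova.
\newblock Definability theorems in normal extensions of the provability logic.
\newblock {\em Studia Logica}, 48(4):495--507, 1989.

\bibitem{Nec66}
\`Eduard I. Nechiporuk.
\newblock On a Boolean function.
\newblock {\em Doklady Akademii Nauk SSSR}, 169(4):765--766, 1966.

\bibitem{PF25}
Konstantinos Papafilippou and David Fern\'andez-Duque.
\newblock Exponential lower bounds on definable fixed points.
\newblock In {\em Computer Science Logic (CSL 2025)}, LIPIcs 326, article 25, 2025.

\bibitem{Sac01}
Lorenzo Sacchetti.
\newblock The fixed point property in modal logic.
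\newblock {\em Notre Dame Journal of Formal Logic}, 42(2):65--86, 2001.

\bibitem{Sam76}
Giovanni Sambin.
\newblock An effective fixed-point theorem in intuitionistic diagonalizable algebras.
\newblock {\em Studia Logica}, 35(4):345--361, 1976.

\bibitem{SS26}
Borja Sierra Miranda and Thomas Studer.
\newblock Proof theory and interpolation for Sacchetti's logics.
\newblock arXiv:2607.06359, 2026.

\bibitem{Smo78}
Craig Smory\'nski.
\newblock Beth's theorem and self-referential sentences.
\newblock In {\em Logic Colloquium '77}, pages 253--261. North-Holland, 1978.

\bibitem{Sol76}
Robert M. Solovay.
\newblock Provability interpretations of modal logic.
\newblock {\em Israel Journal of Mathematics}, 25(3--4):287--304, 1976.

\bibitem{Vis21}
Albert Visser.
\newblock Cyclic Henkin logic.
\newblock arXiv:2101.11462, 2021.

\end{thebibliography}

\end{document}
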